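\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Fx}{\F\langle x\rangle}
\newcommand{\FF}{\mathcal F}
\newcommand{\rmat}[1]{\sqrt[\mathrm{mat}]{#1}}
\newcommand{\rbd}[1]{\sqrt[\mathrm{bd}]{#1}}
\newcommand{\rre}[1]{\sqrt[\mathrm{re}]{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\tr}{tr}

\title[Analytic and monomial $*$-ideals]{Null- and Positivstellens\"atze for analytic $*$-ideals, and a proof of the Lance--Tapper conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

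\begin{document}

\begin{abstract}
Cimpri\v c, Helton, McCullough and Nelson proved that a $*$-ideal of the free $*$-algebra generated by homogeneous analytic polynomials is the vanishing ideal of its matrix zeros. We compute this vanishing ideal for arbitrary analytic generators. We also show that every polynomial which is positive semidefinite on the zeros is a sum of hermitian squares modulo the vanishing ideal, with optimal degrees. We then prove the real Nullstellensatz for every $*$-ideal generated by finitely many words in the variables and their adjoints. This proves the Lance--Tapper conjecture in its strong, finite-dimensional form. For infinitely many words the real Nullstellensatz can fail, even over bounded operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\mathbb R$ or $\mathbb C$, and let $\FF=\F\langle x,x^*\rangle$ be the free $*$-algebra on $x=(x_1,\dots,x_g)$. Elements of the subalgebra $\Fx$ are called \emph{analytic}. All ideals are two-sided, and $I(P)$ is the $*$-ideal of $\FF$ generated by a set $P$.

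A \emph{tuple} is a $g$-tuple $X$ of adjointable operators on a nonzero inner product space over $\F$. Inner products are linear in the first variable. We speak of a \emph{matrix tuple} if the space is finite-dimensional, and of a \emph{bounded tuple} if $X$ consists of bounded operators on a Hilbert space. The value $f(X)$ of $f\in\FF$ is obtained by substituting $X_j$ for $x_j$ and $X_j^*$ for $x_j^*$. A \emph{zero} of $P$ is a tuple with $p(X)=0$ for all $p\in P$.

For a $*$-ideal $I$, let $\rmat I$ be the set of polynomials vanishing at all matrix zeros of $I$. This is the hard radical of \cite{CHMN}. Define $\rbd I$ in the same way using bounded zeros. The ideal $I$ is \emph{real} if $\sum a_i^*a_i\in I$ implies that every $a_i\in I$, and $\rre I$ is the smallest real $*$-ideal containing $I$. Thus
\[
I\subseteq\rre I\subseteq\rbd I\subseteq\rmat I .
\]
The ideal has the \emph{Nullstellensatz property} if $I=\rmat I$.

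\subsection*{Previous results}

Cimpri\v c, Helton, McCullough and Nelson \cite[Corollary 1.3, Theorem 1.4]{CHMN} proved that $I(P)$ is real if $P$ is analytic, and that it has the Nullstellensatz property if $P$ is analytic and homogeneous. Popovych had shown, over $\mathbb C$, that for analytic $P$ the algebra $\FF/I(P)$ has a faithful $*$-representation on an inner product space \cite{PopO}. He also showed that it has a faithful bounded one if and only if $\Fx/(P)$ embeds in some $B(H)$ \cite{PopD}. His results say nothing about matrix zeros. Without involution, matrix Nullstellens\"atze are known for homogeneous ideals \cite{SSS} and for classes of rationally resolvable ideals \cite{KVV}.

A polynomial that is positive semidefinite on all matrix tuples is a sum of hermitian squares \cite{Hel,McC}. The analogous statement modulo a $*$-ideal is known for particular relations, such as those of unitaries, spherical isometries and partitioned unitaries \cite{McC,HMP04,KVV}, and of path $*$-algebras \cite{PopP}. Analytic constraints have been treated in the one-sided setting $p(X)v=0$ \cite{HMP05,HMP07}.

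A nonempty word in $x,x^*$ is \emph{unshrinkable} if it is not of the form $s^*sv$ or $vs^*s$ with words $v$ and $s\ne1$. Let $W=W^*$ be a finite set of nonempty words, none a subword of another. Lance and Tapper \cite{Lan,Tap} conjectured that $\FF/I(W)$ embeds in a $C^*$-algebra if and only if all words of $W$ are unshrinkable. They further conjectured that it then has a separating family of finite-dimensional $*$-representations. We follow the formulation in \cite[\S2]{PopP}. Necessity is easy. For the converse, the best general result I know is Popovych's theorem that there is a faithful representation by possibly unbounded operators \cite{PopM,PopO}. Whether ideals generated by unshrinkable words satisfy $I=\rbd I$ is stated as open at the end of \cite[\S3]{CHMN}.

\subsection*{New results}

An \emph{elementary similarity} replaces a tuple $X$ on $H$ by $SXS^{-1}$. Here $S=S_0\oplus1$ on $H=E\oplus E^\perp$, with $E$ finite-dimensional and $S_0$ invertible. For matrix tuples every similarity is elementary.

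\begin{mainthm}\label{A}
Let $\mathcal X$ be a nonempty class of tuples closed under finite direct sums and elementary similarities. Let $J$ be the ideal of analytic polynomials vanishing on $\mathcal X$.
\begin{enumerate}
\item A polynomial $f\in\FF$ vanishes on $\mathcal X$ if and only if $f\in I(J)$.
\item A matrix polynomial $f=f^*\in M_\nu(\FF)$ is positive semidefinite on $\mathcal X$ if and only if there are finitely many rows $h_i\in\FF^{1\times\nu}$ with
\begin{equation}\label{sos}
f-\sum_i h_i^*h_i\in M_\nu(I(J)),\qquad \deg h_i\le\lfloor \tfrac12\deg f\rfloor .
\end{equation}
\end{enumerate}
\end{mainthm}

An algebra is \emph{residually finite-dimensional} if its ideals of finite codimension intersect in $0$. No involution enters this condition.

\begin{maincor}\label{B}
Let $P\subseteq\Fx$ be arbitrary, and let $J$ be the intersection of all ideals of finite codimension in $\Fx$ that contain $P$.
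\begin{enumerate}
\item $\rmat{I(P)}=I(J)$. In particular, $I(P)$ has the Nullstellensatz property if and only if $\Fx/(P)$ is residually finite-dimensional.
\item A matrix polynomial $f=f^*\in M_\nu(\FF)$ is positive semidefinite at all matrix zeros of $P$ if and only if \eqref{sos} holds.
\item If $P$ consists of homogeneous polynomials, then $J=(P)$. If moreover $\deg f\le 2d$, then in \textup{(2)} it suffices to test jointly nilpotent zeros of size at most
$\nu\bigl(\sum_{i=0}^{d}(2g)^i\bigr)\bigl(\sum_{i=0}^{2d}g^i\bigr)$.
\end{enumerate}
\end{maincor}

Part (1) replaces the homogeneity hypothesis of \cite{CHMN} by a necessary and sufficient condition. Part (2) strengthens the conclusion even in the homogeneous case, for example for commuting matrices or for $X^n=0$. The case $P=\varnothing$ is the theorem of Helton and McCullough.

The next theorem treats relations that are not analytic.

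\begin{mainthm}\label{C}
If $W$ is a finite set of unshrinkable words, then $\rmat{I(W)}=I(W)$, and $\FF/I(W)$ has a faithful bounded $*$-representation which is a direct sum of finite-dimensional ones. Hence both Lance--Tapper conjectures hold. More generally, $\rmat I=\rre I$ for every $*$-ideal $I$ generated by finitely many words.
\end{mainthm}

Finiteness cannot be dropped, even in one variable.

\begin{mainthm}\label{D}
Let $g=1$ and $K\subseteq\{1,2,\dots\}$. Let $I_K$ be the $*$-ideal generated by the unshrinkable words $x^2(x^*x)^kx$, $k\in K$. Then $I_K$ is real, and
\[
\rmat{I_K}=I_K\iff K\text{ is finite},\qquad
\rbd{I_K}=I_K\iff\sum_{k\in K}\frac1k<\infty .
\]
\end{mainthm}

So the question in \cite[\S3]{CHMN} has a positive answer for finitely many words and a negative answer in general.

Sections 2 and 3 prove Theorem \ref{A} and Corollary \ref{B}. The separation argument there is the standard one from \cite{HMP04}. Similarities were used in a different way in \cite{PopD}. The new step is Proposition \ref{moment}, which solves a truncated moment problem within a single similarity class. Sections 4 and 5 prove Theorems \ref{C} and \ref{D}, and are independent of Sections 2 and 3.

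\section{Normal words and positive functionals}

Fix a proper ideal $J$ of $\Fx$, and put $A=\Fx/J$ and $D=\FF/I(J)$. Let $A_m\subseteq A$ and $D_m\subseteq D$ be the images of the polynomials of degree at most $m$, with $A_{-1}=D_{-1}=0$.

Order the analytic words first by length and then lexicographically. Let $\mathcal B$ be the set of those that are not congruent modulo $J$ to a linear combination of earlier ones. Then $1\in\mathcal B$, and the words in $\mathcal B$ of length at most $m$ form a basis of $A_m$.

A \emph{block} of a word in $x,x^*$ is a maximal nonempty run of unstarred letters or of starred letters. A word is \emph{normal} if all its blocks lie in $\mathcal B\cup\mathcal B^*$. The adjoint of a normal word is normal.

The algebra $D$ is the unital free product of $A$ and $A^*=\F\langle x^*\rangle/J^*$. Given bases containing $1$ of two algebras over a field, their free product has a basis consisting of $1$ and the alternating products of the other basis elements (see e.g.\ \cite[\S2]{PopD}). So the normal words form a basis of $D$. In particular $A\subseteq D$, that is,
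\begin{equation}\label{cap}
I(J)\cap\Fx=J .
\end{equation}

Expand each block of a word $z$ in the basis $\mathcal B$ or $\mathcal B^*$, and multiply out. Each resulting word is either shorter than $z$, or is normal of the same length with stars in the same positions. Induction on the length gives:
\begin{itemize}
\item[(N)] In $D$, a word $z$ of length $m$ is a linear combination of normal words of length less than $m$ and of normal words of length $m$ with stars in the same positions as $z$.
\end{itemize}
Hence the normal words of length at most $m$ form a basis of $D_m$.

A linear functional $L$ is \emph{hermitian} if $L(f^*)=\overline{L(f)}$. A hermitian functional $L$ on $M_\nu(D_{2d})$ is \emph{strictly positive} if $L(a^*a)>0$ for every nonzero row $a\in D_d^{1\times\nu}$. The following lemma is essentially contained in \cite{PopO} and \cite[\S4]{CHMN}. We include its short proof.

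\begin{lemma}\label{pos}
\textup{(a)} For all $d$ and $\nu$ there is a strictly positive functional on $M_\nu(D_{2d})$.

\textup{(b)} If $h_i\in D^{1\times\nu}$ and $\sum h_i^*h_i\in M_\nu(D_m)$, then all entries of the $h_i$ lie in $D_{\lfloor m/2\rfloor}$.
\end{lemma}

\begin{proof}
Let $\Lambda_d$ be the functional on $D$ that equals $1$ at normal words of the form $z^*z$ with $|z|=d$, and $0$ at all other normal words. It is hermitian and vanishes on $D_{2d-1}$.

Let $v,w$ be normal words of length $d\ge1$. If their first letters are both starred or both unstarred, then $v^*w$ has a block boundary in the middle. It is therefore normal, and $\Lambda_d(v^*w)=\delta_{v,w}$. Otherwise $v\neq w$, and the two middle letters of $v^*w$ are both starred or both unstarred. By (N), no word $z^*z$ of length $2d$ then occurs in the expansion of $v^*w$. So in all cases
\begin{equation}\label{top}
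\Lambda_d(v^*w)=\delta_{v,w}.
\end{equation}

(a) Start with $L_0=\Lambda_0$. Suppose that $L_{d-1}$ is a hermitian functional on $D$ with $L_{d-1}(a^*a)>0$ for $0\ne a\in D_{d-1}$. The Gram matrix of $L_d=L_{d-1}+t\Lambda_d$ on the normal words of length at most $d$ has the form
$\left(\begin{smallmatrix}M&N\\N^*&R+t1\end{smallmatrix}\right)$,
where $M\succ0$ and $M,N,R$ do not depend on $t$. It is positive definite for large $t$. Then $L_d\circ\tr$ is strictly positive on $M_\nu(D_{2d})$.

(b) Let $d\geq 0$ be least such that all entries lie in $D_d$. If $2d>m$, then $\Lambda_d(\tr\sum h_i^*h_i)=0$. By \eqref{top}, this number is the sum of the squared moduli of the coefficients of all normal words of length $d$ in the entries. This contradicts the choice of $d$.
\end{proof}

\section{The moment problem in a similarity class}

We keep the notation of Section 2. Elements of $D$ can be evaluated at every zero of $J$.

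\begin{prop}\label{moment}
Let $T$ be a zero of $J$ on $H$, and let $\xi\in H$ be such that $c\mapsto c(T)\xi$ is injective on $A_{2d}$. Let $L$ be a strictly positive functional on $M_\nu(D_{2d})$. Then there are a tuple $X$, obtained by an elementary similarity from a direct sum of at most $\nu\dim D_d$ copies of $T$, and a vector $\omega$ such that
\[
L(f)=\ip{f(X)\omega}{\omega}\qquad\text{for all } f\in M_\nu(D_{2d}).
\]
\end{prop}

\begin{proof}
Give $V=D_d^{1\times\nu}$ the inner product $\ip ab=L(b^*a)$, and put $V'=D_{d-1}^{1\times\nu}$. We construct one map on $V$ that respects the $x_j$ and another that respects the $x_j^*$. A similarity will then make the two maps equal.

\emph{Step 1: two maps.} Let $\e_1,\dots,\e_\nu$ be the unit rows. The rows $w\e_i$, with $w$ normal and $|w|\le d$, form a basis of $V$. Write $|w\e_i|=|w|$. Let $\mathcal U$ be the set of basis rows whose word does not begin with an unstarred letter. Let $\mathcal U'$ be the set of those whose word does not begin with a starred letter. Both sets contain the $\e_i$. Splitting off an initial unstarred block, or an initial starred block, gives
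\[
V=\bigoplus_{u\in\mathcal U}A_{d-|u|}\,u=\bigoplus_{v\in\mathcal U'}(A_{d-|v|})^*\,v ,
\]
with uniquely determined coefficients. The same formulas with $d-1$ in place of $d$ describe $V'$.

For $u\in\mathcal U$ and $v\in\mathcal U'$, the map $c\mapsto L(v^*cu)$ is a linear functional on the finite-dimensional space $A_{2d-|u|-|v|}$. This space embeds in $H$ by $c\mapsto c(T)\xi$. So there is $\eta_{u,v}\in H$ with
\[
L(v^*cu)=\ip{c(T)\xi}{\eta_{u,v}}\qquad(c\in A_{2d-|u|-|v|}).
\]
Let $Y$ be the direct sum of copies of $T$ on $\mathcal H=H^{\mathcal U}$. Let $\xi_u\in\mathcal H$ have $\xi$ in position $u$ and $0$ elsewhere, and let $\eta_v=(\eta_{u,v})_{u\in\mathcal U}$. Define linear maps $\alpha,\beta\colon V\to\mathcal H$ by
\[
\alpha(pu)=p(Y)\xi_u,\qquad \beta(q^*v)=q(Y)^*\eta_v
\qquad(p\in A_{d-|u|},\ q\in A_{d-|v|}).
\]
By construction,
\begin{equation}\label{inter}
\alpha(x_ja)=Y_j\alpha(a),\qquad \beta(x_j^*a)=Y_j^*\beta(a)\qquad(a\in V').
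\end{equation}
Moreover $\ip{\alpha(pu)}{\beta(q^*v)}=\ip{(qp)(T)\xi}{\eta_{u,v}}=L(v^*qpu)=\ip{pu}{q^*v}$. Hence
\begin{equation}\label{dual}
\ip{\alpha a}{\beta b}=\ip ab\qquad(a,b\in V).
\end{equation}

\emph{Step 2: the similarity.} Regard $\alpha$ and $\beta$ as maps into the finite-dimensional space $E=\alpha(V)+\beta(V)$. Then \eqref{dual} says that $\beta^*\alpha=1$. Define an operator on $E$ by
\[
G=\beta\beta^*+(1-\alpha\beta^*)^*(1-\alpha\beta^*).
\]
If $\ip{Gh}{h}=0$, then $\beta^*h=0$ and $h=\alpha\beta^*h=0$. So $G$ is positive definite. Since $\beta^*\alpha=1$, we have $G\alpha=\beta$. Put
\[
S=G^{1/2}\oplus1\ \text{ on }E\oplus E^\perp,\qquad X=SYS^{-1},\qquad \theta=S\alpha=S^{-1}\beta .
\]
By \eqref{dual}, $\ip{\theta a}{\theta b}=\ip{S\alpha a}{S^{-1}\beta b}=\ip ab$. Since $X_j^*=S^{-1}Y_j^*S$, equation \eqref{inter} gives, for $a\in V'$,
\[
X_j\theta(a)=SY_j\alpha(a)=\theta(x_ja),\qquad
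X_j^*\theta(a)=S^{-1}Y_j^*\beta(a)=\theta(x_j^*a).
\]

\emph{Step 3: the moments.} Put $\omega_i=\theta(\e_i)$ and $\omega=(\omega_1,\dots,\omega_\nu)$. By induction on the length, $\theta(z\e_i)=z(X)\omega_i$ for every word $z$ with $|z|\le d$. For words $y,z$ of length at most $d$ and matrix units $E_{ij}$, we obtain
\[
L(y^*z\,E_{ij})=\ip{z\e_j}{y\e_i}=\ip{z(X)\omega_j}{y(X)\omega_i}=\ip{(y^*z)(X)\omega_j}{\omega_i}.
\]
The elements $y^*z\,E_{ij}$ span $M_\nu(D_{2d})$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The two ``if'' statements are clear. The ideal $J$ is proper because $\mathcal X$ is nonempty.

Fix $d$. As $T$ ranges over $\mathcal X$ and $\xi$ over all vectors, the kernels of the maps $c\mapsto c(T)\xi$ on $A_{2d}$ intersect in $0$. Since $\dim A_{2d}<\infty$, finitely many of them already do. Taking a direct sum, we get $T\in\mathcal X$ and $\xi$ as in Proposition \ref{moment}. The tuples $X$ produced by that proposition then lie in $\mathcal X$.

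(1) Let $f\notin I(J)$. Take $d=\deg f$, $\nu=1$, and $L$ from Lemma \ref{pos}(a). Proposition \ref{moment} gives $X\in\mathcal X$ with $\|f(X)\omega\|^2=L(f^*f)>0$.

(2) Let $f$ be positive semidefinite on $\mathcal X$, with $\deg f\le2d$. Let $\mathcal S$ be the real vector space of hermitian elements of $M_\nu(D_{2d})$. Let $\Sigma\subseteq\mathcal S$ be the convex cone of sums $\sum h_i^*h_i$ with $h_i\in D_d^{1\times\nu}$. Fix a strictly positive functional $L_+$.

The cone $\Sigma$ is closed. Indeed, by Carath\'eodory's theorem each of its elements is a sum of $N=\dim\mathcal S$ squares. Also $L_+(\sum_{i=1}^Nh_i^*h_i)$ is the square of a norm of $(h_1,\dots,h_N)$. So along a convergent sequence in $\Sigma$ these $N$-tuples are bounded, and a subsequence of them converges.

Suppose that the image of $f$ is not in $\Sigma$. Then some real linear functional on $\mathcal S$ is nonnegative on $\Sigma$ and negative at $f$. Extend it to a hermitian functional $L'$ on $M_\nu(D_{2d})$. For small $\varepsilon>0$, the functional $L=L'+\varepsilon L_+$ is strictly positive and $L(f)<0$. Proposition \ref{moment} gives $X\in\mathcal X$ with $\ip{f(X)\omega}{\omega}<0$, a contradiction. So the image of $f$ is in $\Sigma$. The degree bound in \eqref{sos} follows from Lemma \ref{pos}(b).
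\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Let $\mathcal X$ be the class of matrix zeros of $P$. It is closed under direct sums, and under similarities because $P$ is analytic. The kernel in $\Fx$ of evaluation at a member of $\mathcal X$ is a proper ideal of finite codimension containing $P$. Conversely, every such ideal is the kernel of the left regular representation of $\Fx$ on the quotient, to which we may give any inner product.

So $J$ is the ideal of analytic polynomials vanishing on $\mathcal X$. If $\mathcal X$ is empty, then $J=\Fx$, and $\rmat{I(P)}=I(J)$ and (2) hold trivially. Otherwise they follow from Theorem \ref{A}. By \eqref{cap}, $I(J)=I(P)$ if and only if $J=(P)$. This proves (1) and (2).

For (3) we may assume that $(P)$ is proper. Let $J_d$ be the ideal of $\Fx$ generated by $P$ and all words of length $2d+1$. By homogeneity, $J_d$ and $(P)$ contain the same polynomials of degree at most $2d$. Hence $J=(P)$. The tuple $T$ of left multiplications on $\Fx/J_d$ is jointly nilpotent and has size at most $\sum_{i\le2d}g^i$. With $\xi=1$, it satisfies the hypothesis of Proposition \ref{moment}. Using this $T$ in the proof of Theorem \ref{A}(2) gives the stated size bound.
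\end{proof}

\begin{remark}
The criterion in Corollary \ref{B}(1) holds when $\Fx/(P)$ is finite-dimensional, or commutative (by Krull's intersection theorem), or the group algebra of a residually finite group, or the enveloping algebra of a finite-dimensional Lie algebra \cite{HC}. For example, $I(x_1x_2-x_2x_1-x_1)$ has the Nullstellensatz property, although the corresponding algebra embeds in no Banach algebra \cite[\S1]{PopD}.

The group algebra of a finitely generated group is residually finite-dimensional only if the group is residually finite, by Malcev's theorem on linear groups. The Adian--Rabin theorem therefore shows that the Nullstellensatz property is undecidable, already for finite sets of analytic polynomials with integer coefficients.
\end{remark}

\section{The Lance--Tapper conjecture}

The zeros of a set of words are closed under tensor products. This will let us remove one obstruction at a time, and each obstruction is a walk on a line segment.

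Fix $n\ge1$. A \emph{walk} is a sequence $\gamma=(p_0,\dots,p_m)$ in $\{0,\dots,n\}$ with $m\ge1$ and $|p_i-p_{i-1}|=1$. Its \emph{subwalks} are the sequences $(p_i,\dots,p_j)$ with $i<j$. A subwalk is \emph{initial} if $i=0$ and \emph{final} if $j=m$. The walk is a \emph{palindrome} if $p_i=p_{m-i}$ for all $i$.

A \emph{chain} $T$ consists of Hilbert spaces $H_0,\dots,H_n$ and bounded operators $T_{q,p}\colon H_p\to H_q$ for $|p-q|=1$, with $T_{p,q}=T_{q,p}^*$. It is \emph{finite-dimensional} if all $H_p$ are. Put
\[
T(\gamma)=T_{p_m,p_{m-1}}\cdots T_{p_1,p_0}.
\]
We say that $T$ \emph{kills} $\gamma$ if both $T(\gamma)=0$ and $T(0,1,\dots,n)\ne0$.

\begin{lemma}\label{kill}
Suppose that $\gamma$ is not monotone and that no initial or final subwalk of $\gamma$ is a palindrome. Then some finite-dimensional chain kills $\gamma$.
\end{lemma}

\begin{proof}
Choose a subwalk $\delta=(q_0,\dots,q_l)$ of $\gamma=(p_0,\dots,p_m)$ as follows. If $\gamma$ returns to $p_0$, take the initial subwalk up to the first return. If it does not, but visits $p_m$ before the end, take the final subwalk starting at the last such visit. Otherwise take $\delta=\gamma$. In all cases
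\begin{equation}\label{avoid}
q_1,\dots,q_{l-1}\notin\{q_0,q_l\},
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(i)] $q_0\ne q_l$, and $\delta$ is not monotone;
\item[(ii)] $q_0=q_l$, and $\delta$ is not a palindrome.
\end{itemize}
In both cases $l\ge3$ and $\delta$ is not monotone. Since $T(\delta)$ is a factor of $T(\gamma)$, it suffices to kill $\delta$.

\emph{The chain.} Start with the path graph on the vertices $0,1,\dots,n$. Add new vertices $z_1,\dots,z_{l-1}$, put $z_0=q_0$ and $z_l=q_l$, and add the edges $z_{i-1}z_i$ for $1\le i\le l$. Call the resulting graph $\Gamma$, and call $(z_0,\dots,z_l)$ the \emph{handle}. Give the old vertex $p$ height $p$, and give $z_i$ height $q_i$. Adjacent vertices then have heights differing by $1$.

Let $r=\lfloor l/2\rfloor$. Give the edge $z_rz_{r+1}$ a real weight $t$, and give all other edges weight $1$. Let $H_p$ have the vertices of height $p$ as an orthonormal basis. Let the $T_{q,p}$ be the corresponding blocks of the weighted adjacency matrix of $\Gamma$.

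A \emph{lift} of a walk is a walk in $\Gamma$ with that sequence of heights. Its weight is the product of the weights of its edges. Each matrix entry of the operator of a walk is the sum of the weights of its lifts with the given endpoints. By \eqref{avoid}, the old vertices $q_0$ and $q_l$ are the only vertices of their heights. So $T(\delta)$ is a scalar, namely the total weight of all lifts of $\delta$.

\emph{Claim: the handle is the only lift of $\delta$ that uses the edge $z_rz_{r+1}$.} Let $(y_0,\dots,y_l)$ be such a lift. Then $y_0=q_0$ and $y_l=q_l$, and by \eqref{avoid} the other $y_i$ avoid these vertices. The new vertices form a connected component of $\Gamma\setminus\{q_0,q_l\}$, and the lift visits the new vertex $z_r$. Hence $y_1,\dots,y_{l-1}$ are all new.

In case (i) it follows that $y_1=z_1$ and $y_{l-1}=z_{l-1}$. There are only $l-2$ steps between them, so $y_i=z_i$ for all $i$.

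In case (ii) we have $l=2r$, and the handle is a cycle in which $z_r$ is opposite to $q_0$. The lift goes within this cycle from $q_0$ to $z_r$ and back in $2r$ steps. So each of $(y_0,\dots,y_r)$ and $(y_l,y_{l-1},\dots,y_r)$ is one of the two half-cycles $(z_0,\dots,z_r)$ and $(z_l,z_{l-1},\dots,z_r)$. These half-cycles have different height sequences, because $\delta$ is not a palindrome. Comparing heights gives $y_i=z_i$ for all $i$. This proves the claim.

By the claim, $T(\delta)=C+t$, where $C$ is the number of other lifts. Choose $t=-C$. Then $T(\delta)=0$.

Finally, consider a lift of $(0,1,\dots,n)$ from the old vertex $0$ to the old vertex $n$. It repeats no vertex, so if it contained a new vertex it would traverse the whole handle. This is impossible, since $\delta$ is not monotone. So the original path is the only such lift, and the corresponding entry of $T(0,1,\dots,n)$ is $1$.
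\end{proof}

\begin{example}
For $n=3$ and $\gamma=(0,1,2,1,2,3)$ the construction gives
\[
T_{1,0}=\begin{pmatrix}1\\1\\0\end{pmatrix},\qquad
T_{2,1}=\begin{pmatrix}1&0&0\\0&1&-1\\0&0&1\end{pmatrix},\qquad
T_{3,2}=\begin{pmatrix}1&0&1\end{pmatrix}.
\]
The $8\times8$ block matrix $X=T_{1,0}+T_{2,1}+T_{3,2}$ satisfies $X^2X^*X^2=0$ and $X^3\ne0$.
\end{example}

Now let $u=u_n\cdots u_1$ be a word with letters $u_k$. Label the step from $k-1$ to $k$ by $u_k$, and the step from $k$ to $k-1$ by $u_k^*$. The \emph{$u$-label} of a walk in $\{0,\dots,n\}$ is the product of the labels of its steps, written from right to left.

\begin{lemma}\label{tensor}
Let $W$ be any set of nonempty words. Suppose that for every nonempty word $u\notin I(W)$ there is a finite family of chains such that each walk with $u$-label in $W$ is killed by one of them. Then $\rbd{I(W)}=I(W)$. If the chains can be taken finite-dimensional, then $\rmat{I(W)}=I(W)$.
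\end{lemma}

\begin{proof}
Let $f=\sum_zc_zz\notin I(W)$, and choose a word $u\notin I(W)$ with $c_u\neq0$. We first find a zero $X$ of $W$ with $u(X)\ne0$. If $u=1$, take $X=0$ on $\F$.

Otherwise let $n=|u|$, and discard from the given family any chain that kills no walk. Let $T$ be the tensor product of the remaining chains, formed space by space and operator by operator. The empty product is the chain with all spaces $\F$ and all operators $1$. The operator of a walk in $T$ is the tensor product of its operators in the factors. Hence $T(\gamma)=0$ for every walk $\gamma$ with $u$-label in $W$, while $T(0,1,\dots,n)\ne0$.

On $H_0\oplus\dots\oplus H_n$, let $X_j$ be the sum of the $T_{q,p}$ over all steps from $p$ to $q$ labelled $x_j$. Then $X_j^*$ is the corresponding sum over the steps labelled $x_j^*$. So for every nonempty word $z$,
\[
z(X)=\sum_{\gamma\text{ with $u$-label }z}T(\gamma).
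\]
Thus $X$ is a zero of $W$. The block of $u(X)$ from $H_0$ to $H_n$ is $T(0,1,\dots,n)$, so $u(X)\ne0$.

To pass from $u$ to $f$, we use the familiar truncated Fock space. Let $N=\deg f$, and take a space with orthonormal basis $e_z$ indexed by the words of length at most $N$. For a letter $y$, put $\ell_ye_z=e_{yz}$ if $|z|<N$, and $\ell_ye_z=0$ otherwise. Let $Y_j=\ell_{x_j}+(\ell_{x_j^*})^*$. For $|z|\le N$, the vector $z(Y)e_1$ equals $e_z$ plus a combination of basis vectors of shorter words. So the matrices $z(Y)$, $|z|\le N$, are linearly independent.

Put $Z_j=X_j\otimes Y_j$. Then $z(Z)=z(X)\otimes z(Y)$ for every word $z$, so $Z$ is a zero of $W$. Since $c_uu(X)\neq0$, linear independence gives
\[
f(Z)=\sum_zc_z\,z(X)\otimes z(Y)\ne0 .
\]
The tuple $Z$ is bounded, and it is a matrix tuple if the chains are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
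Let $W$ be a finite set of unshrinkable words, and let $u\notin I(W)$ be a nonempty word. Only finitely many walks have $u$-label in $W$. Let $\gamma$ be one of them, with label $w$.

If $\gamma$ were monotone, then $w$ would be a subword of $u$ or of $u^*$, and $u$ would lie in $I(W)$. A palindrome has an even number of steps, and its label is $s^*s$ for a nonempty word $s$. Since $w$ is unshrinkable, no initial or final subwalk of $\gamma$ is a palindrome. By Lemma \ref{kill}, a finite-dimensional chain kills $\gamma$. Lemma \ref{tensor} now gives $\rmat{I(W)}=I(W)$.

If $X$ is a matrix zero of $W$, then so is $tX$ for real $t$. If $f(X)\ne0$, then $f(tX)\ne0$ for all but finitely many $t$. So the matrix zeros consisting of contractions already have vanishing ideal $I(W)$. For the polynomials of any given degree, finitely many of these zeros suffice. The direct sum of the resulting countable family is a bounded $*$-representation with kernel $I(W)$.

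Now let $I$ be generated by an arbitrary finite set of words. We may assume that they are nonempty, since otherwise $I=\FF$. If a word $w=s^*sv$ lies in $\rre I$, then so does $v^*w=(sv)^*(sv)$, and hence so does $sv$. Taking adjoints, if $w=vs^*s$ lies in $\rre I$, then so does $vs^*$. For $s\ne1$ these are nonempty proper subwords of $w$. Repeating such replacements on the generators gives a finite set $W'$ of unshrinkable words with $I\subseteq I(W')\subseteq\rre I$. Therefore
\[
\rmat I\subseteq\rmat{I(W')}=I(W')\subseteq\rre I\subseteq\rmat I .
\]

The same replacement gives the easy half of the conjecture. Suppose that $W=W^*$, that no word of $W$ is a subword of another, and that some $w\in W$ is shrinkable. Then a proper subword of $w$ lies in $\rre{I(W)}\setminus I(W)$, so $\FF/I(W)$ has no faithful $*$-representation.
\end{proof}

\section{Infinitely many words}

We use M\"untz's theorem in the following form \cite[\S4.2]{BE}. Let $M$ be a set of positive integers.
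\begin{itemize}
\item[(M1)] If $\sum_{m\in M}1/m=\infty$ and $R>0$, then the span of $\{t^m:m\in M\}$ is uniformly dense in $\{h\in C[0,R]:h(0)=0\}$.
\item[(M2)] If $\sum_{m\in M}1/m<\infty$ and $i\notin M$ is a positive integer, then $t^i$ is not in the closed span of $\{t^m:m\in M\}$ in $L^2[0,1]$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{D}]
Write $w_k=x^2(x^*x)^kx$ for $k\ge0$. A nonempty prefix or suffix of $w_k$ of the form $s^*s$ would contain $xx$. Being self-adjoint, it would also contain $x^*x^*$, which is not a subword of $w_k$. So $w_k$ is unshrinkable.

By Theorem \ref{C}, $\rmat{I_K}=I_K$ for finite $K$. In general $I_K$ is an increasing union of such ideals, so it is real. Note also that $x^3\notin I_K$, because all generators have length at least $5$.

\emph{Suppose that $K$ is infinite.} Let $X$ be a matrix zero of $I_K$. Write $X^*X=\sum_i\lambda_iQ_i$, with $\lambda_1>\lambda_2>\dots>0$ and spectral projections $Q_i$. Then $\sum_i\lambda_i^kX^2Q_iX=0$ for $k\in K$. Dividing by $\lambda_1^k$ and letting $k\to\infty$ in $K$ gives $X^2Q_1X=0$. Inductively, $X^2Q_iX=0$ for all $i$. Since $X\sum_iQ_i=X$, we get $X^3=0$. So $x^3\in\rmat{I_K}\setminus I_K$.

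\emph{Suppose that $\sum_{k\in K}1/k=\infty$.} Let $X$ be a bounded zero of $I_K$, and put $h_\varepsilon(t)=t/(t+\varepsilon)$ for $\varepsilon>0$. By (M1), $X^2h_\varepsilon(X^*X)X=0$. Moreover
\[
\|X-Xh_\varepsilon(X^*X)\|^2\le\sup_{t\ge0}\frac{t\varepsilon^2}{(t+\varepsilon)^2}=\frac\varepsilon4 .
\]
Letting $\varepsilon\to0$ gives $X^3=0$. So $x^3\in\rbd{I_K}\setminus I_K$.

\emph{Suppose that $\sum_{k\in K}1/k<\infty$.} We verify the hypothesis of Lemma \ref{tensor}. Let $u=u_n\cdots u_1\notin I_K$. Call $p\in\{1,\dots,n-1\}$ a \emph{gate} if $u_p=u_{p+1}$. Two consecutive steps of a walk have equal labels exactly when they cross a gate, that is, pass through it without turning back. A given gate can be crossed with labels $x,x$ in only one direction.

Let $\gamma=(p_0,\dots,p_{2k+3})$ have $u$-label $w_k$, with $k\in K$. Its steps are labelled
\[
x,\ \underbrace{x,x^*,x,\dots,x^*,x}_{2k+1},\ x .
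\]
So $\gamma$ crosses the gates $a=p_1$ and $b=p_{2k+2}$, and crosses no gate in between. The first crossing enters an interval that has $a$ as one endpoint, a gate or $0$ or $n$ as the other, and no gate in its interior. The second crossing leaves this interval. Both have labels $x,x$, so $b\ne a$, and $b$ is the other endpoint. The vertices $a'=p_0$ and $b'=p_{2k+3}$ are the neighbours of $a$ and $b$ outside the interval.

Along the monotone walk from $a$ to $b$ the labels alternate, and they begin and end with $x$. Hence $|a-b|=2j+1$ for some $j\ge0$, and the monotone walk from $a'$ to $b'$ has label $w_j$. Thus $w_j$ is a subword of $u$ or $u^*$, and so $j\notin K$. By (M2) there is $\varphi_j\in L^2[0,1]$ with
\[
\ip{t^{2j+1}}{\varphi_j}=1,\qquad \ip{t^{2i+1}}{\varphi_j}=0\quad(i\in K).
\]

Define a chain $T$ as follows. Let $H_p=L^2[0,1]$ for $p$ between $a$ and $b$ inclusive, and $H_p=\F$ otherwise. Steps inside the interval act by multiplication by $t$. Steps with both ends outside it act by $1$. Let $T_{a,a'}$ send a scalar to the corresponding constant function, and let $T_{b',b}=\ip{\,\cdot\,}{\varphi_j}$. The reverse steps act by the adjoints. Then
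\[
T(\gamma)=\ip{t^{2k+1}}{\varphi_j}=0,\qquad T(0,1,\dots,n)=1 .
\]
So $T$ kills $\gamma$. This chain depends only on the pair $(a,b)$, and there are finitely many pairs. Lemma \ref{tensor} gives $\rbd{I_K}=I_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} P.~Borwein, T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem{CHMN} J.~Cimpri\v c, J.~W.~Helton, S.~McCullough, C.~Nelson, \emph{Real Nullstellensatz and $*$-ideals in $*$-algebras}, arXiv:1302.4722.

\bibitem{HC} Harish-Chandra, \emph{On representations of Lie algebras}, Ann. of Math. 50 (1949), 900--915.

\bibitem{Hel} J.~W.~Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. 156 (2002), 675--694.

\bibitem{HMP04} J.~W.~Helton, S.~McCullough, M.~Putinar, \emph{A non-commutative Positivstellensatz on isometries}, J. Reine Angew. Math. 568 (2004), 71--80.

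\bibitem{HMP05} J.~W.~Helton, S.~McCullough, M.~Putinar, \emph{Non-negative hereditary polynomials in a free $*$-algebra}, Math. Z. 250 (2005), 515--522.

\bibitem{HMP07} J.~W.~Helton, S.~McCullough, M.~Putinar, \emph{Strong majorization in a free $*$-algebra}, Math. Z. 255 (2007), 579--596.

\bibitem{KVV} I.~Klep, V.~Vinnikov, J.~Vol\v ci\v c, \emph{Null- and Positivstellens\"atze for rationally resolvable ideals}, Linear Algebra Appl. 527 (2017), 260--293.

\bibitem{Lan} E.~C.~Lance, \emph{Finitely-presented $C^*$-algebras}, in: Operator Algebras and Applications (Samos, 1996), Kluwer, 1997.

\bibitem{McC} S.~McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. 326 (2001), 193--203.

\bibitem{PopM} S.~Popovych, \emph{Monomial $*$-algebras and Tapper's conjecture}, Methods Funct. Anal. Topology 8 (2002).

\bibitem{PopO} S.~Popovych, \emph{On $O^*$-representability and $C^*$-representability of $*$-algebras}, Houston J. Math. 36 (2010), 591--617; arXiv:0709.3741.

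\bibitem{PopD} S.~Popovych, \emph{$*$-Doubles and embedding of associative algebras in $B(H)$}, arXiv:0711.2802.

\bibitem{PopP} S.~Popovych, \emph{Positivstellensatz and flat functionals on path $*$-algebras}, arXiv:0904.0971.

\bibitem{SSS} G.~Salomon, O.~M.~Shalit, E.~Shamovich, \emph{Algebras of bounded noncommutative analytic functions on subvarieties of the noncommutative unit ball}, Trans. Amer. Math. Soc. 370 (2018), 8639--8690.

\bibitem{Tap} P.~Tapper, \emph{Embedding $*$-algebras into $C^*$-algebras and $C^*$-ideals generated by words}, J. Operator Theory 41 (1999), 351--364.

\end{thebibliography}

\end{document}
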